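\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{se}[thm]{}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\HH{\mathbf{H}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\cyl#1{\overrightarrow{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\title{One zeta function hears the shape\\ of a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cornelissen and Marcolli attached a spectral triple to a Schottky
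uniformisation of a compact Riemann surface, and proved that the infinite
family of its zeta functions determines the surface up to conformal or
anti-conformal equivalence. We show that the zeta function of one projection
is enough. The projection depends only on the genus $g$ and on a bound for the
lengths of the curves along which the surface is cut, and one bound serves for
the whole moduli space. With no bound at all, the zeta function of one
explicit continuous function is enough, and so are $12g-5$ values of the zeta
function of a generic one; fewer than $6g-6$ real values never are. Finally, a
sign for the Dirac operator removes the anti-conformal ambiguity.
\end{abstract}

\section*{Introduction}

A compact Riemann surface $X$ of genus $g\geq 2$ is the quotient of the domain
of discontinuity of a marked Schottky group
$\rho:F_g\hookrightarrow\PGL(2,\C)$. The limit set $\Lambda$ is identified with
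the space $\partial F_g$ of infinite reduced words. A base point $o$ in
hyperbolic space $\HH^3$ selects a Patterson--Sullivan probability measure
$\mu$ on it. We call $x=(\rho,o)$ a \emph{datum} for $X$. From these
ingredients, Cornelissen and Marcolli \cite{CM} built a spectral triple
$(A,H,D)$ with $A=C(\partial F_g)$ and $H=L^2(\mu)$, and considered the
functions
$$\zeta_{x,a}(s)=\tr(aD^s),\qquad a\in A .$$
Their main theorem states that if two data have the same zeta functions for
\emph{all} $a$ in the algebra $A_\infty$ of locally constant functions, then
the two surfaces are conformally or anti-conformally equivalent. We reduce this
infinite family of conditions to a single one.

Call $\rho_1$ and $\rho_2$ \emph{equivalent} if they are conjugate by a
M\"obius or anti-M\"obius transformation. The surfaces $X_1$ and $X_2$ are then
conformally or anti-conformally equivalent. The genus is fixed throughout; each
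of the zeta functions in Theorem \ref{tA} and Theorem \ref{tB}(i) detects it
(Remark \ref{genus}).

\paragraph{One projection} The generators of a marked Schottky group correspond
to $g$ disjoint closed curves on $X$. We call a datum \emph{$L$-bounded} if
these can be taken to be geodesics of hyperbolic length at most $L$ (Definition
\ref{bounded}). There is no lower bound on any length, and no condition on the
base point. Every datum is $L$-bounded for some $L$, and \emph{every} surface
of genus $g$ has a $26(g-1)$-bounded datum. For a word $\eta$, let
$\chi_\eta\in A_\infty$ be the characteristic function of the set of infinite
words that begin with $\eta$.

\begin{introthm}\label{tA}
For $g\geq2$ and $L>0$ there is an integer $N=N(g,L)$ with the following
property. Let $\eta$ be any word that contains all words of length $N$ as
subwords. If $x_1$ and $x_2$ are $L$-bounded data with
$\zeta_{x_1,\chi_\eta}=\zeta_{x_2,\chi_\eta}$, then $\rho_1$ and $\rho_2$ are
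equivalent.
\end{introthm}

This contains the theorem of \cite{CM}. With $L=26(g-1)$, it gives one
projection, depending only on $g$, whose zeta function separates all surfaces
of genus $g$ up to complex conjugation.

\paragraph{Finitely many numbers} The bound $L$ disappears if we allow a
slightly larger algebra. An infinite word $\xi$ is \emph{universal} if it
contains every finite word. Write $\xi_n$ for its prefix of length $n$. For
weights $\omega=(\omega_n)_{n\geq1}$ with $0<\omega_n\leq e^{-n^2}$, put
$$a_\omega=\sum_{n\geq1}\omega_n\chi_{\xi_n}\in A .$$
The commutator $[D,a_\omega]$ is bounded. ``Almost every $\omega$'' refers to
independent, uniformly distributed weights.

\begin{introthm}\label{tB}
Let $\xi$ be universal, and let $s_1,\dots,s_m<-1/3$ be distinct real numbers.
\begin{enumerate}
\item[\textup{(i)}] For every $\omega$, the function $\zeta_{x,a_\omega}$
determines $\rho$ up to equivalence, among all data of genus $g$.
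\item[\textup{(ii)}] If $m=12g-5$, then for almost every $\omega$ the $m$
numbers $\zeta_{x,a_\omega}(s_j)$ already do so. Among $L$-bounded data, the
same holds with $a_\omega$ replaced by its $N$-th partial sum, which lies in
$A_\infty$, for any $N\geq N_1(g,L,\xi)$.
\item[\textup{(iii)}] If $m<6g-6$, there is no real-valued $a\in A$ for which
the numbers $\zeta_{x,a}(s_j)$ determine $X$ up to conformal or anti-conformal
equivalence.
\end{enumerate}
\end{introthm}

\paragraph{Orientation} A datum and its mirror image give the same measure on
$\partial F_g$, so the functions $\zeta_{x,a}$ cannot tell them apart. It is
asked in \cite[\S4]{CM} whether additional structure can, and a sign for $D$ is
suggested. In Section \ref{s5} we define a sign $F$, which records the sense in
which each element of the Schottky group rotates about its axis.

\begin{introthm}\label{tC}
The triple $(A,H,FD)$ is a $1$-summable spectral triple with $|FD|=D$. After
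enlarging $N(g,L)$, the following holds for $\eta$ as in Theorem \ref{tA}. If
two $L$-bounded data have the same function $\tr(\chi_\eta FD^s)$, then
$\rho_1$ and $\rho_2$ are conjugate in $\PGL(2,\C)$. In particular, $X_1$ and
$X_2$ are conformally equivalent.
\end{introthm}

About the proofs: the zeta function of $\chi_\eta$ records the measures of the
cylinders of all prefixes of $\eta$. Along an infinite universal word, these
measures determine the group. To pass to a finite word, we use the Noether
property of holomorphic functions. The obstacle is that this property is local,
whereas the set of $L$-bounded data is not compact. As the surface degenerates,
the Hausdorff dimension $\delta$ of $\Lambda$ may tend to zero and the transfer
operator may lose its spectral gap. We therefore treat $\delta$, the
$\delta$-th powers of the contraction rates, and finitely many moments of $\mu$
as \emph{independent} complex variables. All cylinder measures then become
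holomorphic in one neighbourhood of any limit point.

We do not know whether $N$ in Theorem \ref{tA} can be made independent of $L$.
This and other open points are discussed in the last section.

\paragraph{How much does one have to listen to?} De Jong \cite{dJ} proved an
analogue of the theorem of \cite{CM} for graphs, and Cornelissen and de Jong
\cite{CdJ} proved one for maps between Riemannian manifolds. Both use zeta
functions indexed by a whole algebra. Greenfield, Marcolli and Teh \cite{GMT}
studied signs and gradings for the triples of \cite{CM} and \cite{dJ}. We know
of no earlier result in which finitely many zeta functions of these triples
suffice.

Several of our tools come from elsewhere. Kapovich \cite{Kap} and Cantrell
\cite{Can} used rays containing every word to construct sparse, infinite sets
that are rigid for the marked length spectrum. Rigidity of the length spectrum
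up to scale is due to Burger \cite{Bur} and Dal'Bo and Kim \cite{DK}. We
include a short proof of the case we need, which also covers limit sets
contained in a circle. Transfer operators on holomorphic functions go back to
Ruelle \cite{Ru76}. Dimensions and Selberg zeta functions of degenerating
Schottky groups are studied in \cite{DM} and \cite{LMPT}. The count
$12g-5=2(6g-3)+1$ is of Whitney type, as in Sauer, Yorke and Casdagli
\cite{SYC} and in Sontag's work on identifying analytic systems \cite{Son}.

\section{The spectral triple and its zeta functions}\label{s1}

\begin{se}[Words] The \emph{letters} are the generators of $F_g$ and their
inverses. Put $q=2g-1$. Words are reduced, and $w_n$ denotes the prefix of
length $n$ of $w$. The cylinder $\cyl{w}\subset\partial F_g$ consists of the
infinite words that begin with $w$. We identify $\partial F_g$ equivariantly
with $\Lambda$, and abbreviate $\mu(\cyl w)$ to $\mu(w)$. When two data are
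compared, their attributes carry an index $1$ or $2$.
\end{se}

\begin{se}[The measure] A point $o=(z_0,t)$ of the upper half-space defines the
round metric $2t|dz|/(t^2+|z-z_0|^2)$ on $\P^1(\C)$. Let $|\gamma'|_o$ be the
derivative in this metric. The measure $\mu=\mu_x$ is the unique probability
measure on $\Lambda$ with
\begin{equation}\label{conf}
\mu(\gamma Y)=\int_Y|\gamma'|_o^{\delta}\,d\mu
\qquad(\gamma\in\rho(F_g),\ Y\subset\Lambda \text{ Borel}),
\end{equation}
where $0<\delta\leq2$ is the dimension of $\Lambda$ \cite{Sul}. Replacing $o$
by $\gamma o$ replaces $\mu$ by $\gamma_*\mu$. (In \cite{CM} the base point is
implicit. Moving it amounts to conjugating $\rho$.) We use two standard facts.

\smallskip\noindent(M1) The orbit map $w\mapsto\rho(w)o$ is a quasi-isometric
embedding, and Sullivan's shadow lemma \cite{Sul} gives
$$-\log\mu(w)=\delta\, d(o,\rho(w)o)+O(1),\qquad
\log\mu(uv)=\log\mu(u)+\log\mu(v)+O(1),$$
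for $uv$ reduced, with constants depending on $x$. In particular $\mu$ has full
support and no atoms.

\smallskip\noindent(M2) Data up to conjugation form a manifold $\cX_g$ of real
dimension $6g-3$, the product of the marked Schottky space, which is open in
$\C^{3g-3}$, with $\HH^3$. Near each point there is a constant $C$ such that,
for all $w$, the function $x\mapsto\mu_x(w)$ is $C^{|w|}$-Lipschitz and at
least $C^{-|w|}$. Indeed, by \eqref{conf}, $\mu_x$ is the eigenmeasure of a
Ruelle operator on $\partial F_g$. Its potential, including the factor
$\delta$, depends analytically on $x$ in a space of H\"older functions
\cite{Ru82,AR}. Hence so does $\mu_x$, as a functional on that space
\cite[Ch.~4]{PP}, and the H\"older norm of $\chi_w$ is at most exponential in
$|w|$. The lower bound follows from \eqref{conf}.
\end{se}

\begin{se}[The triple] Let $H_n\subset H$ be spanned by the $\chi_w$ with
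$|w|=n$. Its dimension is $d_0=1$ for $n=0$ and $d_n=2gq^{n-1}$ for $n\geq1$.
Let $P_n$ be the orthogonal projection onto $H_n$, and $P_{-1}=0$. As in
\cite{CM}, set
$$D=\sum_{n\geq0}\lambda_n(P_n-P_{n-1}),\qquad \lambda_n=d_n^3 .$$
Since $\chi_w$ commutes with $P_n$ for $n\geq|w|$, we have
$\|[D,\chi_w]\|\leq2\lambda_{|w|}$. This shows that $[D,a_\omega]$ is bounded.
\end{se}

\begin{lem}\label{trace}
Put $t_n(a)=\tr(aP_n)$ and $\sigma_n(s)=\lambda_n^s-\lambda_{n+1}^s$. For
$a\in A$ and $\operatorname{Re}s<-1/3$,
$$\zeta_{x,a}(s)=\sum_{n\geq0}\lambda_n^s\,(t_n(a)-t_{n-1}(a))
=\sum_{n\geq0}\sigma_n(s)\,t_n(a),$$
and $\zeta_{x,a}$ determines all $t_n(a)$. For a non-empty word $\eta$,
\begin{equation}\label{tn}
t_n(\chi_\eta)=\begin{cases}\mu(\eta)/\mu(\eta_n)& \text{if } n\leq|\eta|,\\
q^{\,n-|\eta|}&\text{if } n\geq|\eta|.\end{cases}
\end{equation}
In particular, $\zeta_{x,\chi_\eta}$ determines $\mu(\eta_n)$ for all
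$n\leq|\eta|$.
\end{lem}

\begin{proof} The functions $\chi_w/\sqrt{\mu(w)}$ with $|w|=n$ are an
orthonormal basis of $H_n$. So
$$t_n(a)=\sum_{|w|=n}\frac1{\mu(w)}\int_{\cyl w}a\,d\mu .$$
This gives \eqref{tn}, and also $|t_n(a)|\leq d_n\|a\|$, so that both series
converge absolutely. A Dirichlet series determines its coefficients.
\end{proof}

\begin{rem}\label{genus} The constant term of $\zeta_{x,a}$ is $\int a\,d\mu$,
as was pointed out in \cite{dJ}. If $a\geq0$ and $a\neq0$, then $a$ dominates a
positive multiple of some $\chi_w$, so the coefficient of $\lambda_n^s$ is
positive for large $n$. Since $\lambda_{n+1}/\lambda_n=q^3$, the function
$\zeta_{x,a}$ determines $g$.
\end{rem}

\section{Rigidity from one ray}\label{s2}

Let $\gamma,\gamma'$ be loxodromic, with four distinct attracting and repelling
fixed points $z_\pm$, $z'_\pm$. As $n\to\infty$, the matrix $\gamma^n/\tr\gamma^n$
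tends to the projection onto the line $z_+$ along the line $z_-$. Multiplying
two such projections gives
\begin{equation}\label{cr}
\lim_{n\to\infty}\frac{\tr^2(\gamma^n\gamma'^n)}{\tr^2(\gamma^n)\tr^2(\gamma'^n)}
=\left(\frac{(z'_+-z_-)(z_+-z'_-)}{(z_+-z_-)(z'_+-z'_-)}\right)^2 .
\end{equation}
Recall also that the pairs of fixed points of elements of $F_g$ are dense in
$\partial F_g\times\partial F_g$.

\begin{prop}\label{ray}
Let $\xi$ be universal. If $\mu_1(\xi_n)/\mu_2(\xi_n)$ is bounded away from $0$
and $\infty$, then $\rho_1$ and $\rho_2$ are equivalent.
\end{prop}

\begin{proof} Put $h(w)=\log(\mu_1(w)/\mu_2(w))$. By (M1),
$h(uv)=h(u)+h(v)+O(1)$ for $uv$ reduced. For every word $v$ there is a word $u$
such that $uv$ is a prefix of $\xi$. Hence $h$ is bounded on all words. Apply
this to the powers of a cyclically reduced word, and use (M1) again. We get
$$\delta_1\ell_1(w)=\delta_2\ell_2(w)\qquad(w\in F_g),$$
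where $\ell_i(w)$ is the translation length of $\rho_i(w)$. By symmetry, we may
assume that $c=\delta_1/\delta_2\leq1$.

Let $\Phi:\Lambda_1\to\Lambda_2$ be the equivariant homeomorphism. We have
$|\tr^2\gamma|\sim e^{\ell(\gamma)}$ as $|\tr\gamma|\to\infty$. So \eqref{cr}
and density show that $\Phi$ raises the absolute value of every cross-ratio to
the power $c$. Conjugate both groups so that $\infty\in\Lambda_1$ and
$\Phi(\infty)=\infty$. The cross-ratios involving $\infty$ are ratios of two
distances with a common end point. Therefore
$$|\Phi(z)-\Phi(z')|=C|z-z'|^c\qquad(z,z'\in\Lambda_1\cap\C)$$
for a constant $C>0$.

We exclude $c<1$ by an argument of Schoenberg \cite{Sch}. Take distinct points
$z_1,\dots,z_4\in\Lambda_1\cap\C$. There are real numbers $\tau_j$, not all
zero, with $\sum\tau_j=0$ and $\sum\tau_j\Phi(z_j)=0$. Then
$$C^2\sum_{j,k}\tau_j\tau_k|z_j-z_k|^{2c}
=\sum_{j,k}\tau_j\tau_k|\Phi(z_j)-\Phi(z_k)|^2
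=-2\Bigl|\sum_j\tau_j\Phi(z_j)\Bigr|^2=0 .$$
For $0<c<1$, however, $|z|^{2c}$ is a positive multiple of
$\int_{\R^2}(1-\cos\langle z,y\rangle)|y|^{-2-2c}dy$. So the left-hand side is
a positive multiple of
$$-\int_{\R^2}\Bigl|\sum_j\tau_je^{i\langle z_j,y\rangle}\Bigr|^2|y|^{-2-2c}\,dy<0 .$$

Thus $c=1$, and $\Phi$ extends to a similarity $M$ of the plane, possibly
reversing orientation. The M\"obius maps $M\rho_1(w)M^{-1}$ and $\rho_2(w)$
agree on the infinite set $\Lambda_2$, so they are equal.
\end{proof}

\section{Rigidity from one finite word}\label{s3}

\begin{df}\label{bounded} \emph{Defining domains} for $\rho$ are Jordan domains
$U_y$, one for each letter $y$, with disjoint closures, such that $\rho(y)$
maps the exterior of $U_{y^{-1}}$ onto $U_y$. We call $\rho$, and any datum
$(\rho,o)$, \emph{$L$-bounded} if they can be chosen so that the curves
$\partial U_y$ project to closed geodesics of length at most $L$ on $X$.
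\end{df}

\begin{rem}\label{cover} Every free basis of a Schottky group has defining
domains \cite{Chu}, and their boundaries can be isotoped to geodesics. So every
datum is $L$-bounded for some $L$. By Bers' theorem, every $X$ has a pants
decomposition by geodesics of length at most $26(g-1)$ \cite[Ch.~5]{Bus}. The
$g$ curves dual to the edges outside a spanning tree of its dual graph have
connected complement. By the retrosection theorem \cite{Bers}, they are the
defining curves of a Schottky uniformisation of $X$. So every $X$ has a
$26(g-1)$-bounded datum.
\end{rem}

\begin{df} Let $v$ be an interior vertex of a path without backtracking in the
Cayley tree of $F_g$. The \emph{side set} at $v$ consists of the ends whose ray
from $v$ starts with neither of the two edges of the path at $v$. For the path
from $1$ to $w$, the side set at $w_n$ is $\cyl{w_n}-\cyl{w_{n+1}}$. Two data
\emph{agree along} the path if $\mu_1(S)/\mu_2(S)$ is the same for all its side
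sets $S$. This notion is unchanged if we reverse the path, or translate it by
$v\in F_g$ and replace $o_i$ by $\rho_i(v)o_i$.
\end{df}

The aim of this section is the following result.

\begin{thm}\label{finite}
There is a word $\eta^*=\eta^*(g,L)$ such that, if two $L$-bounded data agree
along some path labelled $\eta^*$, then $\rho_1$ and $\rho_2$ are equivalent.
\end{thm}

Theorem \ref{tA} follows, with $N=|\eta^*|$. Indeed, by Lemma \ref{trace},
equality of the zeta functions of $\chi_\eta$ implies agreement along the path
from $1$ to $\eta$, and this path has a subpath labelled $\eta^*$.

We first choose coordinates in which all $L$-bounded groups satisfy the same
estimates. Write $\Delta_R=\{|z|<R\}$.

\begin{lem}\label{charts}
There is an integer $r=r(L)$ with the following property. Call the words of
length $r$ \emph{blocks}. For every $L$-bounded $\rho$ there are M\"obius maps
$M_b$, indexed by the blocks, such that
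\begin{enumerate}
\item[\textup{(a)}] $M_b(\cyl b)\subset\Delta_1$;
\item[\textup{(b)}] if $b,c$ are blocks and $bc$ is reduced, then
$h_{bc}:=M_b\,\rho(b)\,M_c^{-1}$ maps $\Delta_{100}$ into $\Delta_1$;
\item[\textup{(c)}] $M_{b^{-1}}=100/(M_b\circ\rho(b))$.
\end{enumerate}
\end{lem}

\begin{proof} For a word $wy$ with last letter $y$, put $U_{wy}=\rho(w)U_y$.
Then $\cyl w\subset U_w$ and $\overline{U_{wy}}\subset U_w$ for non-empty $w$.
The annulus $U_w-\overline{U_{wy}}$ contains a lift of one half of the standard
collar of a defining geodesic. By the collar theorem \cite[Ch.~4]{Bus}, its
modulus is at least a constant $m(L)>0$. If $b$ has length $r$ and first letter
$y$, then by Gr\"otzsch's inequality $U_y-\overline{U_b}$ has modulus at least
$(r-1)m(L)$. An annulus of large modulus contains an essential round annulus of
the same modulus up to an absolute additive constant \cite[Thm.~2.1]{McM}. So
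for a suitable $r=r(L)$ there is a M\"obius map $M_b$ with
\begin{equation}\label{round}
M_b(U_b)\subset\Delta_1,\qquad\Delta_{100}\subset M_b(U_y).
\end{equation}
This gives (a). If $c$ has first letter $y'$, then
$h_{bc}(\Delta_{100})\subset M_b(U_{by'})\subset\Delta_1$, which is (b).

Let $y''$ be the first letter of $b^{-1}$. The map $\rho(b)$ sends $U_{b^{-1}}$
to the exterior of $U_y$, and $U_{y''}$ to the exterior of $U_b$. Hence, if
$M_b$ satisfies \eqref{round} for $b$, then the map in (c) satisfies
\eqref{round} for $b^{-1}$. So we choose $M_b$ for one member of each pair
$\{b,b^{-1}\}$, and define the other by (c).
\end{proof}

\begin{se}[Estimates in the charts]\label{est} Fix such maps for every
$L$-bounded $\rho$. By (b) and Cauchy's estimate,
\begin{equation}\label{h}
h_{bc}(z)=\alpha_{bc}+\frac{\beta_{bc}z}{1-\gamma_{bc}z},\qquad
|\alpha_{bc}|\leq1,\quad|\beta_{bc}|,|\gamma_{bc}|\leq\frac1{100}.
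\end{equation}
Let $V_b\subset\HH^3$ be the open half-space that $M_b$ maps to
$\{|z|^2+t^2<100\}$. By (b) and (c),
\begin{equation}\label{nest}
\rho(b)V_c\subset V_b\quad(bc\text{ reduced}),\qquad
V_b\cap\rho(b)V_{b^{-1}}=\emptyset .
\end{equation}
We say that $o$ is \emph{behind} $b$ if $o\notin V_b$. In that case write
$M_b(o)=(z_0,t)$, $\epsilon=1/(|z_0|^2+t^2)$ and $\kappa=\epsilon z_0$. In the
chart $M_b$, the round metric of $o$ is a constant multiple of $|dz|/Q(z)$,
where
\begin{equation}\label{Q}
Q(z)=1-\bar\kappa z-\kappa\bar z+\epsilon z\bar z,\qquad
|\kappa|\leq\frac1{10},\quad 0<\epsilon\leq\frac1{100}.
\end{equation}
\end{se}

The next proposition is the main step.

\begin{prop}\label{behind}
There is a word $u=u(g,L)$ of length greater than $r$ with the following
property. Suppose that two $L$-bounded data agree along the path from $1$ to
$u$, and that both base points are behind the first block of $u$. Then $\rho_1$
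and $\rho_2$ are equivalent.
\end{prop}

\begin{proof} Fix a universal word $\xi$, with first block $b_1$, and put
$S_n=\cyl{\xi_n}-\cyl{\xi_{n+1}}$ for $n\geq r$. We show that a long prefix of
$\xi$ works. In Steps 1--3 we consider $L$-bounded data with base point behind
$b_1$.

\smallskip\noindent\emph{Step 1: a holomorphic family of compact operators.}
Let $\theta$ be a tuple of independent complex variables
$$\theta=\bigl((\alpha_{bc},\alpha^*_{bc},\beta_{bc},\beta^*_{bc},
\gamma_{bc},\gamma^*_{bc},p_{bc})_{bc\text{ reduced}},\
\kappa,\kappa^*,\epsilon,\delta\bigr).$$
Let $\Theta$ be the open polydisc on which the $\alpha$'s and $\alpha^*$'s have
modulus less than $4/3$, $|p_{bc}|<2$, $|\delta|<3$, and all other variables
have modulus less than $1/9$. Define $h_{bc}$ by the formula in \eqref{h}, and
$h^*_{bc}$ by the same formula in the starred variables. For $\theta\in\Theta$,
both map $\Delta_2$ into $\Delta_{5/3}$.

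Let $E$ be the Banach space of tuples $f=(f_b)$, indexed by the blocks, of
bounded holomorphic functions on $\Delta_2\times\Delta_2$, with the supremum
norm. Using principal branches, define
$$(\cL_\theta f)_c(z,z^*)=\sum_{b:\ bc\text{ reduced}}
p_{bc}\,(1-\gamma_{bc}z)^{-\delta}(1-\gamma^*_{bc}z^*)^{-\delta}\,
f_b\bigl(h_{bc}(z),h^*_{bc}(z^*)\bigr).$$
By Montel's theorem, $\cL_\theta$ is a compact operator on $E$. By Cauchy's
estimates, it depends holomorphically on $\theta\in\Theta$ in operator norm.

For a word $w=b_1b_2\cdots b_j$ made of blocks, define $f_{w,\theta}\in E$
inductively. The element $f_{b_1,\theta}$ has $b_1$-component
$$(1-\kappa^*z-\kappa z^*+\epsilon zz^*)^{-\delta}$$
and all other components zero. This is well defined, since the expression in
brackets lies within $8/9$ of $1$. The element $f_{wc,\theta}$ has the same
$c$-component as $\cL_\theta f_{w,\theta}$, and all other components zero. Each
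$S_n$ is a finite disjoint union of cylinders of such words $w$. Fix one such
decomposition, and let $f_{n,\theta}$ be the sum of the corresponding
$f_{w,\theta}$. Every $f_{n,\theta}$ is holomorphic on all of $\Theta$.

\smallskip\noindent\emph{Step 2: the measure as a fixed functional.} To a datum
we attach the point $\theta$ given by \eqref{h}, \eqref{Q} and its dimension
$\delta$, with $p_{bc}=|\beta_{bc}|^\delta$, and with the starred variables
equal to the complex conjugates of the unstarred ones. All these points lie in
one compact subset of $\Theta$.

Let $\|M_b'\|$ be the derivative of $M_b$ from the round metric of $o$ to the
Euclidean metric. Let $\nu_b$ be the image under $M_b$ of
$\|M_b'\|^\delta\mu|_{\cyl b}$. Rescale all $\nu_b$ by a common factor, so that
their masses add up to one. By \eqref{conf} and the chain rule,
\begin{equation}\label{nu}
\nu_b(h_{bc}Y)=\int_Y|h_{bc}'|^\delta d\nu_c
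=\int_Yp_{bc}|1-\gamma_{bc}z|^{-2\delta}\,d\nu_c(z)
\qquad(Y\subset M_c(\cyl c)).
\end{equation}
The sets $h_{bc}M_c(\cyl c)$ partition $M_b(\cyl b)$. So the functional
$\nu(f)=\sum_b\int f_b(z,\bar z)\,d\nu_b(z)$ on $E$ satisfies
$$\|\nu\|\leq1,\qquad\nu\circ\cL_\theta=\nu .$$
In the chart $M_{b_1}$, the restriction of $\mu$ to $\cyl{b_1}$ is
$CQ^{-\delta}\nu_{b_1}$, for a constant $C>0$ that depends on the datum.
Repeated use of \eqref{nu} gives $\mu(w)=C\nu(f_{w,\theta})$, and hence
\begin{equation}\label{Sn}
\mu(S_n)=C\,\nu(f_{n,\theta})\qquad(n\geq r).
\end{equation}

\smallskip\noindent\emph{Step 3: reduction to finitely many variables.} Let
$\theta_0\in\Theta$ be arbitrary. Since $1-\cL_{\theta_0}$ is Fredholm of index
zero, there is an operator of finite rank $Tf=\sum_{j=1}^J\phi_j(f)v_j$ such
that $1-\cL_{\theta_0}+T$ is invertible. Then $1-\cL_\theta+T$ is invertible
for $\theta$ in a neighbourhood $W$ of $\theta_0$. The functions
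$$G_n(\theta,y)=\sum_{j=1}^Jy_j\,
\phi_j\bigl((1-\cL_\theta+T)^{-1}f_{n,\theta}\bigr)$$
are holomorphic on $W\times\C^J$, a domain that does not depend on $n$. For a
datum with $\theta\in W$, we have
$\nu\circ(1-\cL_\theta+T)=\sum_j\nu(v_j)\phi_j$. So \eqref{Sn} becomes
\begin{equation}\label{G}
\mu(S_n)=C\,G_n(\theta,y),\qquad y_j=\nu(v_j),\quad|y_j|\leq\|v_j\| .
\end{equation}
No spectral gap has been used.

\smallskip\noindent\emph{Step 4: the Noether property.} Suppose that no prefix
of $\xi$ works. Then for every $k>r$ there is a pair of inequivalent data as
above that agree along the path from $1$ to $\xi_k$. Pass to a subsequence along
which the two parameters converge in $\Theta$. Apply Step 3 at the two limits,
to obtain functions $G_{1,n}$ and $G_{2,n}$. For large $k$, the point
$(\theta_1,y_1,\theta_2,y_2)$ attached to the $k$-th pair lies in a fixed
compact subset $K$ of the common domain of the holomorphic functions
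$$G_{1,n}(\theta_1,y_1)\,G_{2,r}(\theta_2,y_2)
-G_{1,r}(\theta_1,y_1)\,G_{2,n}(\theta_2,y_2),\qquad n\geq r .$$
By \eqref{G}, those with $n<k$ vanish at this point.

Any family of holomorphic functions on a complex manifold has a finite
subfamily with the same common zeros in a given compact set
\cite[\S5.7]{Chi}. So, for large $k$, \emph{all} these functions vanish at the
point of the $k$-th pair. For that pair, $\mu_1(S_n)/\mu_2(S_n)$ is constant
for $n\geq r$. As there are no atoms,
$\mu_i(\xi_n)=\sum_{n'\geq n}\mu_i(S_{n'})$, so $\mu_1(\xi_n)/\mu_2(\xi_n)$ is
constant too. By Proposition \ref{ray} the two groups are equivalent, a
contradiction.
\end{proof}

It remains to remove the condition on the base points.

\begin{proof}[Proof of Theorem \ref{finite}] Let $c$ be the first block of $u$.
Choose a letter $y$ different from the first letter of $u$ and from its
inverse. Put $b=y^r$ and
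$$\eta^*=u^{-1}b^3u .$$
This word is reduced. After a translation, the given path runs through the
vertices $u$, $1$, $b^3$, $b^3u$, in this order. For each of the two groups,
consider the half-spaces $V^-=V_c$ and $V^+=\rho(b^3)V_c$. By \eqref{nest},
$$V^-\subset\rho(b)V_{b^{-1}},\qquad V^+\subset V_b,$$
so they are disjoint. If neither base point lies in its $V^-$, apply
Proposition \ref{behind} to the subpath from $1$ to $u$. If neither lies in its
$V^+$, apply it to the subpath from $b^3$ to $b^3u$, translated by $b^{-3}$.

Otherwise, after interchanging the data, $o_1\in V_1^-$ and $o_2\in V_2^+$. We
show that this is impossible. Let $S$ and $S'=bS$ be the side sets at the
vertices $b$ and $b^2$. Both lie in $\cyl b$. The point $o_1$ is behind $b$. On
$\Delta_1$, \eqref{h} and \eqref{Q} give $|h_{bb}'|<1/2$ and
$0.8\leq Q\leq1.21$. Hence on $\cyl b$, in the chart $M_b$,
$$|\rho_1(b)'|_{o_1}=|h_{bb}'|\cdot\frac{Q}{Q\circ h_{bb}}<1 .$$
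By \eqref{conf}, $\mu_1(S')<\mu_1(S)$.

For the second datum, $\rho_2(b^{-3})o_2$ lies in
$V_c\subset\rho_2(b^{-1})V_b$, so it is behind $b^{-1}$ by \eqref{nest}.
Translation by $b^{-3}$ takes the vertices $b^2$ and $b$ to $b^{-1}$ and
$b^{-2}$. The same estimate, applied to $b^{-1}$, gives $\mu_2(S)<\mu_2(S')$.
So the data do not agree along the path.
\end{proof}

\section{Rigidity from finitely many values}\label{s4}

We now prove Theorem \ref{tB}.

\begin{proof}[Proof of Theorem \ref{tB}(i)] By \eqref{tn},
$$t_n(a_\omega)=\sum_{1\leq k\leq n}\omega_kq^{n-k}+R_n,\qquad
R_n=\sum_{k>n}\omega_k\frac{\mu(\xi_k)}{\mu(\xi_n)} .$$
So $\zeta_{x,a_\omega}$ determines all $R_n$. It then determines all
$\mu(\xi_n)$, because
$$\frac{\mu(\xi_{n+1})}{\mu(\xi_n)}=\frac{R_n}{\omega_{n+1}+R_{n+1}} .$$
Now apply Proposition \ref{ray}.
\end{proof}

For a pair of data, let $v_k=v_k(x_1,x_2)\in\R^m$ be the vector with entries
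\begin{equation}\label{vk}
\zeta_{x_1,\chi_{\xi_k}}(s_j)-\zeta_{x_2,\chi_{\xi_k}}(s_j)
=\sum_{n<k}\sigma_n(s_j)\left(\frac{\mu_1(\xi_k)}{\mu_1(\xi_n)}
-\frac{\mu_2(\xi_k)}{\mu_2(\xi_n)}\right).
\end{equation}

\begin{lem}\label{span}
Suppose that $\xi_N$ contains $m+1$ disjoint copies of $\eta^*(g,L)$. If
$x_1,x_2$ are $L$-bounded and $\rho_1,\rho_2$ are inequivalent, then
$v_1,\dots,v_N$ span $\R^m$.
\end{lem}

\begin{proof} Suppose that $(c_j)\neq0$ is orthogonal to all these vectors. Put
$$\sigma_n=\sum_jc_j\sigma_n(s_j),\qquad
B_i(k)=\sum_{n<k}\frac{\sigma_n}{\mu_i(\xi_n)} .$$
Then $\mu_1(\xi_k)B_1(k)=\mu_2(\xi_k)B_2(k)$ for $0\leq k\leq N$. Adding
$\sigma_{k-1}$ to this equation at $k-1$ gives
$\mu_1(\xi_{k-1})B_1(k)=\mu_2(\xi_{k-1})B_2(k)$. Therefore, for $1\leq k\leq N$,
\begin{equation}\label{step}
\frac{\mu_1(\xi_k)}{\mu_2(\xi_k)}=\frac{\mu_1(\xi_{k-1})}{\mu_2(\xi_{k-1})}
\qquad\text{unless }B_1(k)=0 .
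\end{equation}
For $n\geq1$ we have
$$\sigma_n=\sum_jc_j(1-q^{3s_j})(2g)^{3s_j}q^{3s_j(n-1)} .$$
As a function of a real variable $n$, this is a non-zero real exponential sum
with at most $m$ terms, so it has at most $m-1$ zeros. If $B_1(k)=B_1(k')=0$
with $1\leq k<k'$, then it has a zero in $[k,k'-1]$. Hence $B_1(k)=0$ for at
most $m$ values of $k\geq1$. One of the copies of $\eta^*$ occupies none of
these positions. By \eqref{step}, the data agree along that copy, which
contradicts Theorem \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}(ii)] The difference between the two
vectors of values is
$$Z_\omega(x_1,x_2)=\sum_k\omega_kv_k(x_1,x_2).$$
It is defined on $\cX_g\times\cX_g$, a manifold of dimension $d=12g-6=m-1$.
Take an inequivalent pair. By Remark \ref{cover} and Lemma \ref{span}, some
$v_{k_1},\dots,v_{k_m}$ form a basis of $\R^m$ at this pair. Choose a small
closed coordinate cube $I$ around it, on which their determinant is bounded
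away from zero and (M2) applies.

By (M2) and \eqref{vk}, $v_k$ is $C^k$-Lipschitz on $I$, for some $C$. Since
$\omega_k\leq e^{-k^2}$, the map $Z_\omega$ is Lipschitz on $I$ with a constant
independent of $\omega$. Conditioning on the weights other than
$\omega_{k_1},\dots,\omega_{k_m}$, we see that
$$\operatorname{Prob}\bigl(|Z_\omega(p)|\leq\varepsilon\bigr)=O(\varepsilon^m),$$
uniformly in $p\in I$. Cover $I$ by $O(\varepsilon^{-d})$ balls of radius
$\varepsilon$ with centres in $I$. If $Z_\omega$ has a zero in $I$, then
$|Z_\omega|=O(\varepsilon)$ at one of the centres. This has probability
$O(\varepsilon^{m-d})=O(\varepsilon)$. So, almost surely, $Z_\omega$ has no
zero in $I$. The interiors of countably many such cubes cover all inequivalent
pairs, which proves the first assertion.

For the second, choose $N_1$ so that $\xi_{N_1}$ satisfies the hypothesis of
Lemma \ref{span}. At every inequivalent $L$-bounded pair we may then take
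$k_1,\dots,k_m\leq N_1$, and the same proof applies to the partial sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}(iii)] Near the uniformisation of a
generic surface, the marked Schottky space contains an open ball of real
dimension $6g-6$ in which no two points give conformally or anti-conformally
equivalent surfaces. Fix the base point in $\HH^3$. By (M2), $\mu_x$ is weakly
continuous on this ball, and so every $t_n(a)$ is continuous. The series in
Lemma \ref{trace} converges uniformly. Thus $x\mapsto(\zeta_{x,a}(s_j))_j$ is a
continuous map from the ball to $\R^m$. By invariance of domain, it is not
injective if $m<6g-6$.
\end{proof}

\section{Orientation from a sign}\label{s5}

\begin{df} For a word $w$, possibly empty, let $K_w$ be the space of functions
in $H_{|w|+1}$ that are supported on $\cyl w$ and have integral zero. Then $H$
is the orthogonal sum of $H_0$ and the $K_w$, and $D$ acts on $K_w$ as
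$\lambda_{|w|+1}$. Put
$$\varepsilon(w)=\begin{cases}+1&\text{if }\operatorname{Im}\tr^2\rho(w)\geq0,\\
-1&\text{otherwise,}\end{cases}$$
where traces are taken in $\SL(2,\C)$. Let $F$ act as $1$ on $H_0$ and as
$\varepsilon(w)$ on $K_w$. The signs $\varepsilon(w)$ depend only on the
conjugacy class of $\rho$ in $\PGL(2,\C)$.
\end{df}

\begin{lem}\label{real}
There is an integer $N_0(g)$ with the following property. Suppose that $\eta$
contains all words of length $N_0$, and that $\tr^2\rho(v)$ is real for every
proper prefix $v$ of $\eta$. Then $\Lambda$ lies on a circle.
\end{lem}

\begin{proof} The functions $\operatorname{Im}\tr^2\rho(w)$ are real
polynomials on $\SL(2,\C)^g$. By Hilbert's basis theorem, there is a finite set
of non-trivial cyclically reduced words $w$ whose polynomials have the same
common zeros as all of them. Choose $N_0$ so that $\eta$ contains $w^5$ for
each $w$ in this set.

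Let $vw^5$ be a prefix of $\eta$. Diagonalise $\rho(w)$, and let $k$ be its
multiplier, so that $|k|\neq1$. If $\alpha,\beta$ are the diagonal entries of
$\rho(v)$, then
$$\tr^2\rho(vw^j)=\alpha^2k^j+2\alpha\beta+\beta^2k^{-j}.$$
This is real for $j=0,\dots,4$. If $k$ is not real, then
$k,k^{-1},\bar k,\bar k^{-1},1$ are distinct, and Vandermonde's determinant
gives $\alpha=\beta=0$. This is impossible, as $\rho(v)$ is loxodromic or
trivial. So $k$ is real, and so is $\tr^2\rho(w)=k+2+k^{-1}$.

It follows that $\tr^2$ is real on the whole group. By \eqref{cr}, every
cross-ratio $z$ of four points of $\Lambda$ has real square. Permuting the
points shows that $(1-z)^2$ is real too. Hence $z$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}] The operator $F$ is a self-adjoint
involution commuting with $D$. So $FD$ is self-adjoint with absolute value $D$,
and $\tr D^{-1}<\infty$. A function $\chi_v$ acts as a scalar on each $K_w$
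with $|w|\geq|v|$. Hence $[FD,\chi_v]$ has finite rank, and we have a spectral
triple.

Take $N=\max(|\eta^*|,N_0)$, and write $t_n=t_n(\chi_\eta)$. If $|w|=n<|\eta|$,
then $\chi_\eta$ annihilates $K_w$ unless $w=\eta_n$. So the Dirichlet series
$\tr(\chi_\eta FD^s)$ has constant term $t_0$, and for $n<|\eta|$ its
coefficient of $\lambda_{n+1}^s$ is
$$\varepsilon(\eta_n)\,(t_{n+1}-t_n).$$
By \eqref{tn}, $t_{n+1}>t_n$. The series therefore determines both the measures
$\mu(\eta_n)$ and the signs $\varepsilon(\eta_n)$.

By Theorem \ref{finite}, $\rho_1$ and $\rho_2$ are equivalent. Suppose that
they are conjugate by an anti-M\"obius map, so that
$\tr^2\rho_2=\overline{\tr^2\rho_1}$. Equality of the signs then forces
$\tr^2\rho_1(\eta_n)$ to be real for all $n<|\eta|$. By Lemma \ref{real},
$\Lambda_1$ lies on a circle. The reflection in this circle fixes $\Lambda_1$
pointwise, so it commutes with $\rho_1(F_g)$. Composing the conjugacy with this
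reflection gives a conjugacy in $\PGL(2,\C)$.
\end{proof}

\begin{rem} Lemma \ref{real} does not involve $L$. Let $\eta$ contain all words
of length $N_0(g)$. Then the two functions $\zeta_{x,a_\omega}$ and
$\tr(\chi_\eta FD^s)$ together determine the conjugacy class of $\rho$ in
$\PGL(2,\C)$ among \emph{all} data. We do not claim that $F$ carries a
non-trivial class in $K$-homology or admits a compatible grading; see
\cite{GMT} for the obstructions.
\end{rem}

\section{Remarks and Questions}

\begin{se} Is there one \emph{locally constant} function, depending only on
$g$, that works for \emph{all} data? Theorem \ref{tA} covers all surfaces, but
not all their markings at once. Theorem \ref{tB} covers all markings, but
$a_\omega$ is not locally constant. We have not been able to combine the two.
The bound $L$ enters only in Lemma \ref{charts}, whose conclusion cannot hold
with a fixed $r$ near a cusp or a geometrically infinite boundary point of
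Schottky space. In the related setting of free actions of $F_g$ on trees, no
finite set of lengths determines the action \cite{SV}.
\end{se}

\begin{se} The Noether property gives no estimate for $N(g,L)$. Can one find an
effective bound? Can the word in Theorem \ref{tA} have length polynomial in $g$
when $L=26(g-1)$?
\end{se}

\begin{se} By Theorem \ref{tB}, the least number of real zeta values that
determine the surface lies between $6g-6$ and $12g-5$. What is it? To
distinguish one \emph{given} datum from all inequivalent ones, $6g-2$ values
suffice for almost every $\omega$: fix $x_1$ in the proof of Theorem
\ref{tB}(ii), so that $d=6g-3$.
\end{se}

\begin{se} Do Theorems \ref{tA} and \ref{tB} have analogues for Mumford curves?
Measure-theoretic rigidity in that setting is studied by Cornelissen and Kool
\cite{CK}.
\end{se}

\end{document}
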